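\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\tQ}{\widetilde{\mathbb Q}}
\newcommand{\lib}{\mathbb L}
\newcommand{\libc}{\widehat{\mathbb L}}
\newcommand{\LL}{\mathfrak L}
\newcommand{\Lb}{\overline{\mathfrak L}}
\newcommand{\cN}{\mathcal N}
\newcommand{\re}[1]{\langle #1\rangle}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\holim}{\operatorname{holim}}

\title[Lie models and the Bousfield-Kan resolution]{Lie models of simplicial sets and the Bousfield-Kan resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

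\begin{document}

\begin{abstract}
Buijs, F\'elix, Murillo and Tanr\'e proved that the realization of the complete Lie model of a finite connected simplicial set $X$ has the homotopy type of the Bousfield-Kan completion $\Q_\infty X$ together with one extra point. We give a short proof which starts from the definitions of these two spaces. It uses only the linear and quadratic parts of the differential of the model. It needs no differential forms, no minimal models and no finiteness hypothesis.
\end{abstract}

\maketitle

\section*{Introduction}

In \cite{pri}, Buijs, F\'elix, Murillo and Tanr\'e attach to a simplicial set $X$ a complete differential graded Lie algebra (cdgl) $\LL_X$, its \emph{model}. To a cdgl $M$ they attach a simplicial set $\re M$, its \emph{realization}. These functors are adjoint, with unit $\eta\colon X\to\re{\LL_X}$. The first main theorem of \cite{BFMT}, Theorem~0.1 there, identifies $\re{\LL_X}$ when $X$ is finite and connected. Our purpose is to give a simpler proof of it, in the following form.

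\begin{theorem}\label{main}
Let $X$ be a connected simplicial set, finite or not. Then $\re{\LL_X}$ is the disjoint union of two Kan complexes. One is contractible. The other contains the image of $\eta$ and is joined to the Bousfield-Kan completion $\Q_\infty X$ by a chain of weak equivalences under $X$. In particular,
$$\re{\LL_X}\simeq \Q_\infty X\sqcup\{*\}.$$
\end{theorem}

The proof has three steps. For a reduced simplicial set $Y$, let $\Lb_Y$ be the quotient of $\LL_Y$ by its vertex, and put $R(Y)=\re{\Lb_Y}$.
\begin{enumerate}
\item[$\bullet$] One lifting argument shows that $\re{\LL_X}\simeq R(Y)\sqcup\{*\}$, where $Y$ is $X$ with a maximal tree collapsed (Theorem~\ref{components}).
\item[$\bullet$] If $V$ is a reduced simplicial vector space, then $V\to R(V)$ is a weak equivalence. The reason is that $H_*(V;\Q)$ is a symmetric coalgebra (Proposition~\ref{vector}).
\item[$\bullet$] If $Y\to Y^\bullet$ is the cosimplicial resolution that defines $\Q_\infty Y$, then $R(Y)\simeq\holim R(Y^\bullet)$. The reason is that the layers of the bracket length tower depend only on the chains of $Y$, and the resolution splits on chains (Proposition~\ref{descent}).
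\end{enumerate}
Each $Y^k$ is a simplicial vector space, so the last two steps give
$$R(Y)\simeq\holim R(Y^\bullet)\simeq\holim Y^\bullet\simeq\Q_\infty Y.$$

\medskip
Let us compare this with the earlier proofs. The one in \cite{BFMT} relates $\LL_X$ to the polynomial forms on $X$ by homotopy transfer and Lie coalgebras. It then compares $\re{-}$ with the Deligne-Getzler and Sullivan realizations, and concludes by the theorem of Bousfield and Gugenheim \cite[Theorem 12.2]{BG}. The number of components comes from a separate paper \cite{ter}. Sullivan's theory also underlies the finite type statement \cite[Theorem 11.14]{book} and the $L_\infty$ version of Robert-Nicoud and Vallette \cite{RNV}. The finiteness hypothesis was removed by F\'elix, Fuentes and Murillo \cite{FFM}, so the generality of Theorem~\ref{main} is not new. They take the finite type theorem as an input, construct bigraded models of the nilpotent quotients of a minimal Lie model, and show that these quotients realize to a $\Q$-tower. Campos and Fuentes \cite{CF} have recently given a version for curved Lie algebras.

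None of these results is used here, and neither is the model category structure of \cite{BFMT}. From the theory of Lie models we take only the definitions. The other tools are classical: acyclic models, the Dold-Kan correspondence, the rational homology of an $H$-space, the Koszul property of symmetric coalgebras, comparison of spectral sequences, and formal properties of homotopy limits.

\medskip
Several ideas are borrowed. Playing a tower against a monadic resolution is the method of Arone and Kankaanrinta \cite{AK} for the Goodwillie tower of the identity; see also \cite{Sch,GH}. The role of the second step agrees with the universal property of $\Q_\infty$ found by Dror Farjoun and Ivanov \cite{DI}. In the first step, the description of an ideal of $\LL_X$ by the generators $\ad_a^j(v)$ comes from \cite{BFMT,ter}, and the successive approximations are of the kind used by Goldman and Millson \cite{GM}. Lemma~\ref{fib} is known \cite{BFMT}, and we include its short proof. The contribution of this paper is to assemble these ideas into a direct proof of Theorem~\ref{main}.

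\medskip
The first two sections set up the objects, and each of the remaining three carries out one step.

\tableofcontents

\section{Complete differential graded Lie algebras}

Vector spaces, chains and homology are rational, and differentials have degree $-1$.

\begin{definition}
A \emph{cdgl} is a differential graded Lie algebra $M$ with a filtration by subcomplexes $M=F^1M\supset F^2M\supset\cdots$ such that $[F^pM,F^qM]\subset F^{p+q}M$ and $M=\varprojlim_r M/F^rM$. Morphisms are continuous. We call $M$ \emph{connected} if $M=M_{\ge0}$. An element $\alpha\in M_{-1}$ is \emph{Maurer-Cartan} if $d\alpha=-\frac12[\alpha,\alpha]$. In that case $d_\alpha=d+\ad_\alpha$ is a differential.
\end{definition}

The free complete Lie algebra on $Z$ is $\libc(Z)=\prod_{r\ge1}\lib^r(Z)$, filtered by the bracket length $r$. Any degree zero linear map from $Z$ to a cdgl extends uniquely to a continuous Lie morphism on $\libc(Z)$. A differential on $\libc(Z)$ is written $d=d_1+d_2+\cdots$, with $d_iZ\subset\lib^i(Z)$.

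We need three standard algebraic facts.

\begin{enumerate}
\item[(A1)] For a chain complex $Z$, the complex $\lib^r(Z)$ is a natural retract of $Z^{\otimes r}$. Hence $H(\lib^r(Z))=\lib^r(H(Z))$ \cite[Appendix B]{Qui}.

\item[(A2)] Let $\pi=\pi_{\ge1}$ be a graded vector space, and let $\Lambda\pi$ be the graded symmetric coalgebra whose primitives are $\pi$. Give $\lib(s^{-1}\Lambda^+\pi)$ the quadratic differential defined by the reduced coproduct. Then its homology is the subspace $s^{-1}\pi$, in bracket length one. This is the Koszul property. Equivalently, it is Quillen's quasi-isomorphism $\mathcal{L}\mathcal{C}(M)\to M$ for the abelian Lie algebra $M=s^{-1}\pi$; see \cite[Appendix B]{Qui} or \cite[Proposition 2.3]{book}.

\item[(A3)] A map of complete, exhaustively filtered complexes which induces an isomorphism on some page of the spectral sequences is a quasi-isomorphism \cite[Theorem 5.5.11]{Wei}.
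\end{enumerate}

\section{The model and realization functors}

For a simplicial vector space $V$, let $\cN V$ be its normalized complex, the quotient by the degenerate elements. For a simplicial set $X$, put $N_*X=\cN\Q[X]$. If $X$ is pointed, put $\tQ X=\Q[X]/\Q[*]$ and $\widetilde N_*X=\cN\tQ X$.

The theory of \cite{pri,BFMT} is built on a cosimplicial cdgl
$$\LL_{\Delta^n}=\bigl(\libc(s^{-1}N_*\Delta^n),d\bigr),\qquad n\ge0,$$
with the following properties, which are the only ones we use.
\begin{enumerate}
\item[(L1)] The vertices $a_0,\dots,a_n$ are Maurer-Cartan elements.
\item[(L2)] The linear part of $d$ is given by $d_1s^{-1}c=s^{-1}\partial c$.
\item[(L3)] The cosimplicial operators are those induced by $N_*\Delta^\bullet$.
\end{enumerate}
We write $e_n$ for the generator given by the top simplex of $\Delta^n$. It has degree $n-1$.

\begin{definition}
The \emph{realization} of a cdgl $M$ is $\re M=\Hom(\LL_{\Delta^\bullet},M)$. The \emph{model} of a simplicial set $X$ is the colimit of the $\LL_{\Delta^n}$ over the simplices of $X$. Explicitly,
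$$\LL_X=\bigl(\libc(s^{-1}N_*X),d\bigr),\qquad d(s^{-1}\sigma)=\sigma_*(de_n)\quad\text{for }\sigma\colon\Delta^n\to X.$$
The unit is $\eta(\sigma)=\sigma_*$. We denote by $\Lb_X$ the quotient of $\LL_X$ by the closed ideal generated by the vertices.
\end{definition}

For a subcomplex $A\subset\Delta^n$, maps $A\to\re M$ are the same as morphisms $\LL_A\to M$. If $Y$ is reduced, that is, has a single vertex, then $\Lb_Y=(\libc(s^{-1}\widetilde N_*Y),d)$ is connected and $\eta$ induces a natural map
$$\overline\eta\colon Y\longrightarrow R(Y):=\re{\Lb_Y}.$$

The first lemma contains all that we need to know about the non-linear part of $d$. Embed $\lib^2(Z)$ in $Z\otimes Z$, and define a natural map $\nabla\colon N_*X\to N_*X\otimes N_*X$, written $\nabla c=\sum c'\otimes c''$, by
$$d_2s^{-1}c=-\sum(-1)^{|c'|}s^{-1}c'\otimes s^{-1}c''.$$

\begin{lemma}\label{quadratic}
\mbox{}
\begin{enumerate}
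\item[(i)] $\nabla$ is a chain map and induces the usual coproduct of $H_*(X)$.
\item[(ii)] For $n\ge1$ we have
\begin{equation}\label{de}
de_n=d_1e_n+\sum_{i=0}^nc_i[a_i,e_n]+S_n,\qquad \sum_{i=0}^n c_i=-1,
\end{equation}
where each bracket in the series $S_n$ has at least two entries that are not vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The identity $d_1d_2+d_2d_1=0$ says that $\nabla$ is a chain map. By (L1), $\nabla b=b\otimes b$ for each vertex $b$. Precompose $\nabla$ and the Alexander-Whitney diagonal with the projection from unnormalized chains. We get two natural chain maps which agree in degree zero, so they are homotopic by acyclic models.

(ii) The element $de_n$ has degree $n-2$. A bracket of $j$ vertices has degree $-j$, so it can occur only if $n=j=1$. A bracket of $j$ vertices and one face of dimension $m$, with $1\le m\le n$, has degree $m-1-j$. It can occur only if $(m,j)$ is $(n-1,0)$ or $(n,1)$. This gives the form of \eqref{de}.

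Let $\epsilon\colon N_*X\to\Q$ be the augmentation. Since $N_n\Delta^n$ is one dimensional, the natural chain map $(\epsilon\otimes\id)\nabla$ acts on $N_nX$ by a scalar $\lambda_n$ independent of $X$. We have $\lambda_0=1$, and $\lambda_n=\lambda_{n-1}$ because the top simplex of $\Delta^n$ has non-zero boundary. Finally, $c_i$ is the coefficient of $a_i\otimes e_n$ in $d_2e_n$, so $\sum c_i=-\lambda_n=-1$.
\end{proof}

\begin{lemma}\label{fib}
Let $p\colon M\to M'$ be a surjective morphism of connected cdgl's. Then $\re p$ is a Kan fibration of reduced Kan complexes, with fibre $\re{\ker p}$. If $p$ is also a quasi-isomorphism, then $\re p$ is a trivial fibration.
\end{lemma}

\begin{proof}
A morphism to a connected cdgl kills the vertices. So the realizations are reduced, the fibre is $\re{\ker p}$, and we may replace $\LL_A$ by $\Lb_A$ in lifting problems.

For $n\ge2$, the linear part of $de_n$ contains each codimension one face with coefficient $\pm1$. Therefore $\Lb_{\Delta^n}$ is freely generated by $e_n$, $de_n$ and the generators of any given horn. For $n=1$ it is generated by the cycle $e_1$. In both cases, extending a morphism from the horn amounts to choosing the image of $e_n$ arbitrarily. As $p$ is onto, $\re p$ is a Kan fibration. Taking $M'=0$ shows that the realizations are Kan complexes.

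Suppose that $\ker p$ is acyclic. Let $u\colon\Lb_{\partial\Delta^n}\to M$ and $v\colon\Lb_{\Delta^n}\to M'$ form a lifting problem, with $n\ge1$. For degree reasons $de_n\in\Lb_{\partial\Delta^n}$. Choose $x$ with $p(x)=v(e_n)$. Then $dx-u(de_n)$ is a cycle of $\ker p$, hence equals $dk$ for some $k\in\ker p$. Sending $e_n$ to $x-k$ solves the problem.
\end{proof}

\section{The components of the realization}\label{sec:comp}

In this section $X$ is connected and $a$ is a vertex of $X$. Let $Y$ be the reduced simplicial set obtained by collapsing a maximal tree of $X$. The map $X\to Y$ is a weak equivalence. We consider the two surjections
$$\varepsilon\colon\LL_X\to\LL_{\Delta^0}=\Q a\oplus\Q[a,a],\qquad q\colon\LL_X\to\LL_Y\to\Lb_Y.$$

The simplicial set $\re{\LL_{\Delta^0}}$ consists of the two points $0$ and $a$. Indeed, a morphism $\LL_{\Delta^n}\to\LL_{\Delta^0}$ kills the generators of degree $\ge0$. It sends each vertex to a Maurer-Cartan element $\lambda a$, and then $\lambda^2=\lambda$. By \eqref{de} for the edges, all the vertices have the same image. Taking preimages under $\re\varepsilon$ we get
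$$\re{\LL_X}=\re{\LL_X}_0\sqcup\re{\LL_X}_a,$$
and $\eta$ lands in $\re{\LL_X}_a$. To treat both parts at once, fix $\alpha\in\{0,a\}$ and let $q_\alpha\colon\LL_X\to M_\alpha$ be
$$q_0=0\colon\LL_X\to M_0=0,\qquad\text{or}\qquad q_a=q\colon\LL_X\to M_a=\Lb_Y.$$

Let $W$ be the desuspension of the kernel of $N_*X\to N_*\Delta^0$, so that $\LL_X=\libc(\Q a\oplus W)$. Let $I_w$ be the closed span of the brackets with at least $w$ entries in $W$. Then $I=I_1=\ker\varepsilon$, and each $I_w$ is a differential ideal contained in $F^w\LL_X$. The closed differential ideals
$$K_w=I_w\cap\ker q_\alpha,\qquad w\ge1,$$
satisfy $[I,K_w]\subset K_{w+1}$.

\begin{lemma}\label{acyclic}
The complexes $(K_w/K_{w+1},d_\alpha)$ are acyclic.
\end{lemma}

\begin{proof}
Write $t=\ad_a$ and $P=\Q[t]\otimes W$, where $\Q[t]=U\lib(a)$. The Lie algebra $\lib(\Q a\oplus W)$ is the semidirect product of $\lib(a)$ and $\lib(P)$, since both have the same universal property. Thus $I_w/I_{w+1}$ is the completion of $\lib^w(P)$ with respect to the number of $t$'s.

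For $v\in W$ we have
$$dv\equiv d_1v-tv\pmod{I_2}.$$
For a simplex of positive dimension this follows from \eqref{de}, because all the vertices are congruent to $a$ modulo $W$. For $v=b-a$, with $b$ a vertex, it follows from $dv=-[a,v]-\frac12[v,v]$. Moreover $dt+td=\ad_{da}=-t^2$. Hence $d_\alpha$ acts on $P$ as on the tensor product of complexes $(\Q[t],\delta_\alpha)\otimes(W,d_1)$, where
$$
\delta_0t^j=\begin{cases}-t^{j+1},&j\text{ even},\\0,&j\text{ odd},\end{cases}
\qquad
\delta_at^j=\begin{cases}0,&j\text{ even},\\t^{j+1},&j\text{ odd}.\end{cases}
$$
So $P$ deformation retracts onto $0$ if $\alpha=0$, and onto $W$ if $\alpha=a$, by a homotopy which lowers the number of $t$'s by exactly one. This gives a homotopy of the same kind on $P^{\otimes w}$ and, by (A1), on $\lib^w(P)$. Being homogeneous, the latter extends to the completion.

For $\alpha=0$ we have $K_w=I_w$, and we are done. For $\alpha=a$, note that $q(a)=0$ and that $W\to s^{-1}\widetilde N_*Y$ is a surjective quasi-isomorphism. Hence $q(I_w)=F^w\Lb_Y$, and $K_w/K_{w+1}$ is the kernel of the surjection
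$$I_w/I_{w+1}\xrightarrow{\ t=0\ }\lib^w(W)\longrightarrow\lib^w(s^{-1}\widetilde N_*Y).$$
The first map is a quasi-isomorphism by the above, and the second by (A1).
\end{proof}

\begin{theorem}\label{components}
The map $\re{q_\alpha}\colon\re{\LL_X}_\alpha\to\re{M_\alpha}$ is a trivial fibration. Thus $\re{\LL_X}_0$ is a contractible Kan complex, and $\re{\LL_X}_a$ is a Kan complex equivalent to $R(Y)$.
\end{theorem}

\begin{proof}
Let $n\ge0$ and $e=e_n$. A lifting problem consists of morphisms $u\colon\LL_{\partial\Delta^n}\to\LL_X$ and $v\colon\LL_{\Delta^n}\to M_\alpha$ such that $v$ extends $q_\alpha u$, and $u$ sends the vertices into $\alpha+I$.

Call $x\in(\LL_X)_{n-1}$ \emph{admissible} if $q_\alpha(x)=v(e)$ and, when $n=0$, also $x\in\alpha+I$. Such elements exist: use the surjectivity of $q_\alpha$ if $n\ge1$, and take $x=\alpha$ if $n=0$. For admissible $x$, let $f_x\colon\LL_{\Delta^n}\to\LL_X$ be the continuous Lie morphism which extends $u$ and sends $e$ to $x$. It sends the vertices into $\alpha+I$ and, for degree reasons, the other generators into $I$. We must find an admissible $x$ for which
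$$\omega(x)=dx-f_x(de)$$
vanishes. Both $\varepsilon f_x$ and $q_\alpha f_x=v$ commute with the differentials, so $\omega(x)\in K_1$.

Let $D\colon\LL_{\Delta^n}\to\LL_X$ be a continuous $f_x$-derivation which vanishes on $\LL_{\partial\Delta^n}$ and has $De=k\in K_w$. Then
\begin{equation}\label{der}
D(de)\equiv-(-1)^{|D|}[\alpha,k]\pmod{K_{w+1}}.
\end{equation}
For $n=0$ this follows from $de=-\frac12[e,e]$. For $n\ge1$ it follows from \eqref{de}: we have $D(d_1e)=0$, and each term of $D(S_n)$ has one entry equal to $k$ and another entry in $I$.

Suppose now that $\omega(x)\in K_w$. The $f_x$-derivation $D=df_x-f_xd$ has degree $-1$, vanishes on $\LL_{\partial\Delta^n}$, sends $e$ to $\omega(x)$, and satisfies $dD=-Dd$. By \eqref{der},
$$d_\alpha\,\omega(x)\equiv0\pmod{K_{w+1}}.$$
Next, let $k\in K_w$ have degree $n-1$. Then $x+k$ is admissible. In $f_{x+k}(de)-f_x(de)$, the terms in which $k$ occurs at least twice lie in $K_{w+1}$. The remaining terms are given by \eqref{der} with $|D|=0$. Therefore
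$$\omega(x+k)\equiv\omega(x)+d_\alpha k\pmod{K_{w+1}}.$$
By Lemma~\ref{acyclic} we can choose $k$ so that $\omega(x+k)\in K_{w+1}$. Since $K_w\subset F^w\LL_X$, the successive corrections converge to an admissible element on which $\omega$ vanishes.
\end{proof}

\section{The model of a simplicial vector space}

\begin{proposition}\label{vector}
Let $V$ be a simplicial vector space with $V_0=0$, regarded as a reduced simplicial set. Then $\overline\eta\colon V\to R(V)$ is a weak equivalence.
\end{proposition}

\begin{proof}
Regard $A=s^{-1}\cN V$ as an abelian connected cdgl with $F^2A=0$. Let $\mu\colon\tQ V\to V$ be the linear extension of the identity of $V$. There is a surjective morphism
$$\rho\colon\Lb_V\longrightarrow A$$
which kills the brackets and equals $s^{-1}\cN\mu$ on the generators. The $n$-simplices of $\re A$ are the chain maps $N_*\Delta^n\to\cN V$, and $\re\rho\circ\overline\eta\colon V\to\re A$ is the Dold-Kan isomorphism. By Lemma~\ref{fib}, it suffices to prove that $\rho$ is a quasi-isomorphism.

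Put $\pi=\pi_*V$, a rational vector space. For a connected homotopy associative $H$-space $G$, the Hurewicz map induces an isomorphism of Hopf algebras $U(\pi_*G\otimes\Q)\cong H_*(G)$ \cite[Appendix]{MM}. As $V$ is an abelian group, this reads $\Lambda\pi\cong H_*(V)$.

Consider the spectral sequence of the bracket length filtration of $\Lb_V$. By (A1) and Lemma~\ref{quadratic}(i),
$$E^1=\lib(s^{-1}\widetilde H_*(V))=\lib(s^{-1}\Lambda^+\pi),$$
with the quadratic differential defined by the reduced coproduct. By (A2), $E^2=s^{-1}\pi$, in bracket length one. For $A$ we also have $E^2=s^{-1}\pi$. The map $\mu$ is a left inverse of $V\to\tQ V$, which induces the Hurewicz map. So $E^2(\rho)$ is the identity, and $\rho$ is a quasi-isomorphism by (A3).
\end{proof}

\section{The Bousfield-Kan completion}

Let $Y$ be a reduced simplicial set. The monad $\tQ$ gives a coaugmented cosimplicial object
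$$Y\longrightarrow Y^\bullet,\qquad Y^k=\tQ^{\,k+1}Y,$$
in the category of reduced simplicial sets. By definition, $\Q_\infty Y=\Tot Y^\bullet$ \cite[I.2, I.4.2]{BK}. Since $Y^\bullet$ is fibrant, the natural map $\Q_\infty Y\to\holim Y^\bullet$ is a weak equivalence \cite[X.4.9--4.10, XI.4.4]{BK}.

We use three formal properties of homotopy limits.
\begin{enumerate}
\item[(H1)] On cosimplicial Kan complexes, $\holim$ commutes with limits and preserves levelwise fibrations and levelwise weak equivalences \cite[XI.3, XI.5.5--5.6]{BK}.
\item[(H2)] If a coaugmented cosimplicial Kan complex $Z\to Z^\bullet$ is split, that is, has extra codegeneracies, then $Z\to\holim Z^\bullet$ is a weak equivalence (dual of \cite[Lemma 6.1.3.16]{Lur}).
\item[(H3)] A levelwise weak equivalence between towers of fibrations of Kan complexes induces a weak equivalence of the limits \cite[IX.3.1]{BK}.
\end{enumerate}

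\begin{proposition}\label{descent}
The map $R(Y)\to\holim R(Y^\bullet)$ is a weak equivalence.
\end{proposition}

\begin{proof}
Put $R_r(Y)=\re{\Lb_Y/F^{r+1}\Lb_Y}$, so that $R_0(Y)$ is a point and $R(Y)=\varprojlim_rR_r(Y)$. For a reduced simplicial vector space $V$, put
$$\Phi_r(V)=\re{\lib^r(s^{-1}\cN V)},$$
where the complex $\lib^r(s^{-1}\cN V)$ is viewed as an abelian cdgl. Then $\Phi_r$ is a functor with respect to linear maps. By Lemma~\ref{fib}, $R_r(Y)\to R_{r-1}(Y)$ is a Kan fibration with fibre $\Phi_r(\tQ Y)$, naturally in $Y$. By (H1) we obtain a map of fibration sequences
$$\xymatrix{
\Phi_r(\tQ Y)\ar[r]\ar[d]&R_r(Y)\ar[r]\ar[d]&R_{r-1}(Y)\ar[d]\\
\holim\Phi_r(\tQ Y^\bullet)\ar[r]&\holim R_r(Y^\bullet)\ar[r]&\holim R_{r-1}(Y^\bullet).
}$$

The object $\tQ Y\to\tQ Y^\bullet$ is split in the category of simplicial vector spaces. Its extra codegeneracies are the linear maps $\mu\colon\tQ\tQ(\tQ^{\,k}Y)\to\tQ(\tQ^{\,k}Y)$. A split object stays split under any functor, in particular under $\Phi_r$. So the left vertical map is a weak equivalence by (H2).

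Assume inductively that the right vertical map is a weak equivalence. Then both bases are connected, because $R_{r-1}(Y)$ is reduced. The long exact homotopy sequences show that the middle map is a weak equivalence. This holds for all $r$, and we pass to the limit by (H1) and (H3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $a$ and $X\to Y$ as in Section~\ref{sec:comp}. By Theorem~\ref{components}, $\re{\LL_X}$ is the disjoint union of the contractible Kan complex $\re{\LL_X}_0$ and the Kan complex $\re{\LL_X}_a$, which contains the image of $\eta$. Consider the maps
$$\re{\LL_X}_a\xrightarrow{\re q}R(Y)\longrightarrow\holim R(Y^\bullet)\xleftarrow{\ \overline\eta\ }\holim Y^\bullet\longleftarrow\Q_\infty Y\longleftarrow\Q_\infty X.$$
They are maps under $X$, by the naturality of $\eta$ and $\overline\eta$. The first is a weak equivalence by Theorem~\ref{components}, and the second by Proposition~\ref{descent}. The third is one by (H1) and Proposition~\ref{vector}, applied to each $Y^k$. The fourth is the weak equivalence recalled above. The last is a weak equivalence because $X\to Y$ is a homology isomorphism \cite[I.5.5]{BK}.
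\end{proof}

\end{document}
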